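\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}
\newtheorem{note}[definition]{Note}

\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Repeated columns in the intersection array of a\\ distance-regular graph; a conjecture of Bannai and Ito}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a distance-regular graph with valency $k\ge 3$ and intersection numbers $c_i,a_i,b_i$. Let $\ell(c,a,b)$ be the number of indices $i$ for which $(c_i,a_i,b_i)=(c,a,b)$. The number $h=\ell(c_1,a_1,b_1)$ is called the {\it head} of $\Gamma$. Bannai and Ito conjectured that $\ell(c,a,b)\le h+1$ for all $c,a,b$. We prove this conjecture for all but finitely many distance-regular graphs. We distinguish three cases: (i) $c_{h+1}>1$; (ii) $c_{h+1}=1$ and $h\ge3$; (iii) $c_{h+1}=1$ and $h\le2$. In cases (i), (ii) we prove the conjecture without exception. In case (iii) we prove it whenever $k$ exceeds an absolute constant. Our main tool is a local representation. We show that a long run of equal columns $(c,a,b)$ makes the number $a+2\sqrt{bc}$ behave like an eigenvalue of $\Gamma$ on suitable vertex sets of small diameter.
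\\ \\
{\bf Keywords}. Distance-regular graph, intersection array, head, numerical girth, cosine sequence.\\
{\bf 2020 Mathematics Subject Classification}. Primary 05E30; Secondary 05C50.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a distance-regular graph with diameter $D$ and valency $k\ge3$; definitions are collected in Section 2. The triples $(c_i,a_i,b_i)$ $(1\le i\le D)$ are the {\it columns} of its intersection array. Write $\ell(c,a,b)$ for the number of columns equal to $(c,a,b)$, and call $h=\ell(c_1,a_1,b_1)$ the {\it head}. When $D>h$, the {\it numerical girth} of $\Gamma$ is $2h+2$ if $c_{h+1}>1$, and $2h+3$ if $c_{h+1}=1$. Bannai and Ito conjectured that
\begin{equation}\label{conj}
\ell(c,a,b)\le h+1\qquad\hbox{for all } c,a,b;
\end{equation}
see the survey \cite{dkt}. The dodecahedron has $h=1$ and $\ell(1,1,1)=2$, so the bound cannot be lowered.

\medskip\noindent
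Repeated columns have been studied mainly in connection with diameter bounds. Ivanov \cite{ivanov} showed that a column which first occurs at an index $s\ge2$ occurs at most $s$ times. Bannai and Ito \cite{bi} bounded $\ell(c,a,c)$ by a function of $k$. Terwilliger \cite{ter83,ter85} obtained inequalities that give (\ref{conj}) when $\Gamma$ has an induced quadrangle, and when $h\ge2$ and the numerical girth is even. Columns with $c=1$ were treated by Boshier and Nomura \cite{bn} and by Hiraki \cite{hir01}, and repetitions among the $c_i$ by Bang, Hiraki and Koolen \cite{bhk}. Chen \cite{chen} has recently derived many diameter bounds from curvature. To our knowledge, (\ref{conj}) has remained open for odd numerical girth.

\medskip\noindent
Suppose that some column $(c,a,b)$ occurs at least $h+2$ times. We distinguish three cases: (i) $c_{h+1}>1$; (ii) $c_{h+1}=1$ and $h\ge3$; (iii) $c_{h+1}=1$ and $h\le2$.

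\medskip\noindent
Case (i) does not occur. Apart from graphs without induced quadrangles that have $c_2>1$, this is due to Terwilliger.

\medskip\noindent
Case (ii) does not occur either. We first count shortest circuits at the two ends of the run of equal columns, and find that $a+2\sqrt{bc}$ is close to $k$. We then show that the cosine sequence of this number is positive semidefinite on certain sets of diameter at most $h+1$, although the number need not be an eigenvalue. Finally we exhibit such a set on which positivity fails.

\medskip\noindent
In case (iii) we show that $k$ is bounded by an absolute constant. Here we also use the representation attached to the second largest eigenvalue, and two theorems of Hiraki.

\medskip\noindent
Since there are finitely many distance-regular graphs of each valency $k\ge3$ \cite{bdkm}, it follows that {\it (\ref{conj}) holds for all but finitely many distance-regular graphs of valency at least three, and for all those whose numerical girth is neither $5$ nor $7$}. This is Theorem \ref{main}. It falls short of the full conjecture in one respect: we do not compute the constant in case (iii), and we do not rule out finitely many exceptions with numerical girth $5$ or $7$.

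\section{Preliminaries concerning the intersection array}

General references are \cite{bcn,dkt}. Let $\Gamma$ be a finite connected simple graph with vertex set $X$, distance function $\partial$ and diameter $D$. Put $\Gamma_i(x)=\{y:\partial(x,y)=i\}$ and $\Gamma(x)=\Gamma_1(x)$. The graph is {\it distance-regular} if $p^i_{jl}=|\Gamma_j(x)\cap\Gamma_l(y)|$ depends only on $j$, $l$ and $i=\partial(x,y)$. We assume this from now on, with valency $k\ge3$. Write $c_i=p^i_{1,i-1}$, $a_i=p^i_{1i}$, $b_i=p^i_{1,i+1}$ and $k_i=p^0_{ii}$. Then $c_i+a_i+b_i=k$, the $c_i$ are nondecreasing, and the $b_i$ are nonincreasing. So equal columns are consecutive. Let $\theta_1$ be the second largest eigenvalue of $\Gamma$.

\medskip\noindent
The {\it cosine sequence} of a real number $\theta$ is defined by $w_0=1$ and
\begin{equation}\label{cos}
c_iw_{i-1}+a_iw_i+b_iw_{i+1}=\theta w_i\qquad(0\le i\le D-1).
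\end{equation}
If $\theta$ is an eigenvalue, there are unit vectors $\hat y$ $(y\in X)$ in a Euclidean space with $\ip{\hat y}{\hat z}=w_{\partial(y,z)}$ \cite[Section 4.4]{bcn}. We abbreviate $\delta_i=w_i-w_{i+1}$ and $\varepsilon=k-\theta$. Then (\ref{cos}) reads
\begin{equation}\label{diff}
b_i\delta_i=c_i\delta_{i-1}+\varepsilon w_i.
\end{equation}
In particular $\delta_0=\varepsilon/k$ and $\delta_1=\delta_0(\theta+1)/b_1$.

\medskip\noindent
Suppose $c_2=1$. The maximal cliques are then called {\it lines}. Each edge lies on one line, each line has $\sigma+1$ points where $\sigma=a_1+1$, and each vertex is on $t+1$ lines. We put $q=b_1=\sigma t$, so $k=q+\sigma$. A walk is {\it reduced} if consecutive edges lie on different lines. Since $b_i=q$ for $1\le i\le h$, a reduced walk of length at most $h+1$ is a geodesic.

\medskip\noindent
A vertex set $\Delta$ is {\it strongly closed} if, for all $x,y\in\Delta$, it contains every neighbor of $y$ within distance $\partial(x,y)$ of $x$. We use the following known results.

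\begin{theorem}\label{known}
\begin{description}
\item[{\rm (i)}] {\rm \cite[Theorem 5.2.1]{bcn}} If $\Gamma$ has an induced quadrangle, then $c_i-b_i\ge c_{i-1}-b_{i-1}+a_1+2$ for $2\le i\le D$.
\item[{\rm (ii)}] {\rm \cite[Section 13.5]{dkt}; see also \cite[Section 1.16, Theorem 4.4.3]{bcn}.} If $\Gamma$ has no induced quadrangle, $D\ge3$, $c_2>1$ and $\theta_1>b_1/2-1$, then $\Gamma$ is the icosahedron, the Doro graph or the Conway--Smith graph. In particular $D\le4$.
\item[{\rm (iii)}] {\rm \cite[Theorem 2]{hir01}} If $h\ge2$ and $D\ge2h+3$, then $c_{2h+3}>1$.
\item[{\rm (iv)}] {\rm \cite{hir98}; for $m=2$ see \cite[Proposition 4.3.11]{bcn}.} If $h=1$, $2\le m<D$, $c_{m+1}=1$ and $a_{m-1}<a_m$, then any two vertices at distance $m$ lie in a strongly closed set of diameter $m$.
\item[{\rm (v)}] {\rm \cite{bdkm}} There are finitely many distance-regular graphs of each valency $k\ge3$.
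\end{description}
\end{theorem}

\section{The two ends of a run of equal columns}

Fix a base vertex $o$, and call $\partial(o,y)$ the {\it level} of $y$. A neighbor of $y$ is {\it upper}, {\it horizontal} or {\it lower} according to its level. For $y$ of level $j$ put
$$B(y)=\Gamma(o)\cap\Gamma_{j+1}(y),\qquad C(y)=\Gamma(o)\cap\Gamma_{j-1}(y).$$
These sets have $b_j$ and $c_j$ elements. The next lemma is the standard starting point for arguments such as those in \cite{bn,ivanov}.

\begin{lemma}\label{inv}
Let $y$ have level $j$.
\begin{description}
\item[{\rm (i)}] If $z$ is an upper neighbor of $y$, then $B(z)\subseteq B(y)$ and $C(y)\subseteq C(z)$.
\item[{\rm (ii)}] Let $o'\in B(y)$. Exactly $b_{j+1}$ upper neighbors $z$ have $o'\in B(z)$. At most $c_{j+1}-c_j$ horizontal neighbors $z$ have $o'\notin B(z)$, and equality holds if $b_j=b_{j+1}$.
\item[{\rm (iii)}] Let $o'\in C(y)$. Exactly $c_{j-1}$ lower neighbors $z$ have $o'\in C(z)$. At most $b_{j-1}-b_j$ horizontal neighbors $z$ have $o'\notin C(z)$, and equality holds if $c_{j-1}=c_j$.
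\end{description}
\end{lemma}
\pf Part (i) is the triangle inequality. In (ii), the $b_{j+1}$ neighbors of $y$ in $\Gamma_{j+2}(o')$ are upper, and the $c_{j+1}$ neighbors in $\Gamma_j(o')$ include the $c_j$ lower ones. A horizontal neighbor $z$ has $o'\notin B(z)$ exactly when $z\in\Gamma_j(o')$. If $b_j=b_{j+1}$, no upper neighbor lies in $\Gamma_j(o')$. Part (iii) is proved in the same way. \qed

\begin{notation}\label{A}\rm
We assume that $\Gamma$ violates (\ref{conj}), and fix a column $(c,a,b)$ that occurs at least $h+2$ times. Let $s$ and $s'$ be the first and last index at which it occurs. Then $s\ge h+1$, $s'\ge s+h+1$, $b>0$ and $D>s'\ge 2h+2$. An edge is {\it tame} if both ends have level at least $s$ and some end has level at most $s+h$.
\end{notation}

\noindent By Lemma \ref{inv}, the two ends of a tame edge have the same set $B(\cdot)$. The two ends of an edge have the same set $C(\cdot)$ if both levels lie in $[s,s+h+1]$ and at least one exceeds $s$. The next lemma shows that a short walk which enters the run near a change of column has few ways of returning.

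\begin{lemma}\label{trap}
Adopt Notation \ref{A}. There exist
\begin{itemize}
\item an edge $xy$ with $x$ of level $s-1$,
\item a set $U$ of $b$ upper neighbors of $x$, each at distance $2$ from $y$,
\item sets $Z,Z'\subseteq\Gamma(y)$ with $|Z|=c-1$ and $|Z'|=a$,
\item for each $z\in Z'$, a set $Z_z$ of at most $c$ neighbors of $z$ of level $s-1$,
\end{itemize}
with the following property. Let $x=v_0,v_1,\ldots,v_n=y$ be a walk with $4\le n\le2h+3$, $v_1\in U$ and $v_{n-1}\ne x$, in which $v_1,\ldots,v_{n-3}$ have level at least $s$. Then either $v_{n-1}\in Z$, or $v_{n-1}\in Z'$ and $v_{n-2}\in Z_{v_{n-1}}$.
\end{lemma}
\pf Every edge of such a walk has an end within distance $h+1$ of $x$. So an edge of the walk is tame as soon as both its ends have level at least $s$.

First suppose $b_{s-1}>b$. Choose $x$ of level $s-1$ and $o'\in B(x)$. Let $U$ consist of the $b$ upper neighbors $v$ of $x$ with $o'\in B(v)$, and let $y$ be another upper neighbor. Edges within level $s$ are tame, so $y$ has no neighbor in $U$. Let $Z$ consist of the lower neighbors of $y$ other than $x$, let $Z'$ consist of its horizontal neighbors, and let $Z_z$ consist of the lower neighbors of $z$. If the conclusion fails for some walk, then $v_1,\ldots,v_n$ all have level at least $s$. This gives $B(v_1)=B(y)$, which is false.

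Next suppose $b_{s-1}=b$, so that $g=c-c_{s-1}$ is positive and $a_{s-1}=a+g$. Now $B(\cdot)$ is also preserved by the edges between levels $s-1$ and $s$. Choose $y$ of level $s-1$ and $o'\in B(y)$. Call a vertex $v$ {\it marked} if $o'\in B(v)$. Each marked vertex of level $s-1$ has exactly $g$ unmarked horizontal neighbors. Let $x$ be one of those of $y$. Let $U$ consist of the upper neighbors of $x$; they are unmarked, hence not adjacent to $y$. Let $Z$ consist of the other $g-1$ unmarked horizontal neighbors of $y$ and its $c_{s-1}$ lower neighbors. Let $Z'$ consist of the marked horizontal neighbors of $y$, and $Z_z$ of the unmarked horizontal neighbors of $z$.

In a walk as in the statement, $v_1,\ldots,v_{n-2}$ are unmarked, and $v_{n-2}$ has level at least $s-1$. If $v_{n-1}$ had level $s$, both edges at $v_{n-1}$ would preserve $B(\cdot)$, which is impossible. Thus $v_{n-1}\in Z\cup Z'$. If $v_{n-1}\in Z'$, then $v_{n-1}$ is marked, so $v_{n-2}$ has level $s-1$ and lies in $Z_{v_{n-1}}$. \qed

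\begin{note}\label{dual}\rm
Interchange $B$ with $C$, $b$ with $c$, upper with lower, and level $j$ with level $s+s'-j$. This exchanges parts (ii), (iii) of Lemma \ref{inv}, so it turns the above proof into a proof of the corresponding statement at level $s'+1$. Hence each inequality that we derive from Lemma \ref{trap} also holds with $b$ and $c$ interchanged.
\end{note}

\begin{lemma}\label{pent}
Adopt Notation \ref{A}. Assume $h=1$ and that $\Gamma$ has no induced quadrangle.
\begin{description}
\item[{\rm (i)}] For an edge $xy$, join $v\in\Gamma(x)\cap\Gamma_2(y)$ to $v'\in\Gamma(y)\cap\Gamma_2(x)$ whenever $\partial(v,v')=2$. This bipartite graph is regular with positive degree.
\item[{\rm (ii)}] $|b-c|<a$.
\end{description}
\end{lemma}
\pf (i) No such $v,v'$ are adjacent, so the degree is $b_1-b_2$. If $c_2=1$, this is positive because $h=1$. Suppose $c_2>1$ and $b_1=b_2$. Take $x',y'$ at distance $2$, and two common neighbors $z,z'$; these are adjacent. Both $\Gamma(y')\cap\Gamma_2(z)$ and $\Gamma(y')\cap\Gamma_2(z')$ equal $\Gamma(y')\cap\Gamma_3(x')$. So the $a_1-1$ common neighbors of $y',z$ other than $z'$ are adjacent to $z'$. Together with $x',y'$ they give $a_1+1$ common neighbors of $z,z'$, a contradiction.

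(ii) Take $xy$ from Lemma \ref{trap}. By the case $n=4$ of that lemma, in the graph of (i) all neighbors of $U$ lie in $Z\cup Z'$. So $b\le c-1+a$. Now apply Note \ref{dual}. \qed

\begin{lemma}\label{half}
Adopt Notation \ref{A}. Then $\theta_1\ge a+\sqrt{bc}$. If $|b-c|<a$, then $\theta_1>k/2$.
\end{lemma}
\pf All edges in the subgraph induced on levels $s,s+1$ are tame. Fix $o'\in\Gamma(o)$. Some vertices $y$ of level $s$ have $o'\in B(y)$ and some do not, so this subgraph is disconnected. Each component has an equitable partition with quotient matrix $\left(\begin{smallmatrix}a&b\\c&a\end{smallmatrix}\right)$. By interlacing, $\theta_1\ge a+\sqrt{bc}\ge a+\min\{b,c\}$. The last number exceeds $k/2$ if $|b-c|<a$. \qed

\section{The case $c_{h+1}>1$}

\begin{theorem}\label{even}
Adopt Notation \ref{A}. Then $c_{h+1}=1$.
\end{theorem}
\pf Suppose $c_{h+1}>1$. Let $h=1$. By Theorem \ref{known}(i) there is no induced quadrangle. Lemmas \ref{pent} and \ref{half} give $\theta_1>k/2$. Since $D\ge5$, this contradicts Theorem \ref{known}(ii).

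For $h\ge2$ we recall Terwilliger's argument \cite{ter83}. Take a path $x_1,\ldots,x_{h+1}$ that rises from level $s$ to level $s+h$. Join $v\in\Gamma(x_1)\cap\Gamma_{h+1}(x_{h+1})$ to $v'\in\Gamma(x_{h+1})\cap\Gamma_{h+1}(x_1)$ whenever $\partial(v,v')=h$. The points of the line $x_hx_{h+1}$ other than $x_h$ are at distance $h+1$ from $v$, and similarly at the other end. So this bipartite graph is regular with degree $c_{h+1}-1>0$. The $c$ lower neighbors of $x_1$ are joined only to lower neighbors of $x_{h+1}$ other than $x_h$. Thus $c\le c-1$, a contradiction. \qed

\section{Lines and polygons}

From now on $c_{h+1}=1$, so $\Gamma$ has lines and $e=a_{h+1}-a_1$ is positive. By a {\it polygon} we mean a closed walk of length $2h+3$ that is reduced at each of its vertices.

Let $v_0,\ldots,v_{h+1}$ be a reduced path. Exactly $e$ neighbors $p$ of $v_{h+1}$ are off the line $v_hv_{h+1}$ and at distance $h+1$ from $v_0$. We call them the {\it special} neighbors of $v_{h+1}$ for $v_0$. The path, followed by $p$ and the geodesic from $p$ to $v_0$, is a polygon: if it failed to be reduced at $p$ or $v_0$, this would contradict $c_{h+1}=1$ or the fact that $v_1,\ldots,v_{h+1},p$ is a geodesic. Thus each reduced path of length $h+1$ lies on exactly $e$ polygons.

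\begin{lemma}\label{sigt}
Adopt Notation \ref{A}. Then $\sigma\le t$. In particular $t\ge2$ and $\sigma^2\le q$.
\end{lemma}
\pf Suppose $\sigma>t$. Then there are fewer lines than vertices, so $-t-1$ is an eigenvalue. For this eigenvalue $w_1=-1/\sigma$, so the vectors $\hat y$ on any line sum to zero. Therefore a line with $\psi$ points of level $j$ and the rest of level $j+1$ satisfies $\psi w_j+(\sigma+1-\psi)w_{j+1}=0$. By induction no $w_j$ is zero. So every line meets two levels, and $\psi=\psi_j$ depends only on $j$.

Hence $c_{j+1}=\psi_j\tau_{j+1}$, where $\tau_{j+1}$ counts the lines through a vertex of level $j+1$ that meet level $j$. Moving $o$ one step towards that vertex shows that $\psi_j$ and $\tau_j$ are nondecreasing in $j$. As $c_s=c_{s+h+1}$, we get $\psi_{s-1}=\psi_{s+h}$. The existence of special neighbors gives $\psi_{h+1}\ge2$.

Take a path $x_0,\ldots,x_{h+2}$ rising from level $s-1$ to level $s+h+1$. Let $L$ and $L'$ be the lines $x_0x_1$ and $x_{h+1}x_{h+2}$. Join $p\in L\setminus\{x_1\}$ to $p'\in L'\setminus\{x_{h+1}\}$ whenever $\partial(p,p')=h+1$. Since $c_{h+1}=1$, this bipartite graph is regular with degree $\psi_{h+1}-1>0$. The points of $L$ of level $s-1$ are joined only to points of level $s+h$. So $\psi_{s-1}\le\psi_{s+h}-1$, a contradiction. \qed

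\begin{lemma}\label{bal}
Adopt Notation \ref{A} and assume $h\ge2$. Then
\begin{equation}\label{baleq}
b^2\le b(c-1)+ac,
\end{equation}
and likewise with $b,c$ interchanged. Consequently $|b-c|<a$ and $16(\sqrt b-\sqrt c)^2\le k-3$.
\end{lemma}
\pf Use the objects of Lemma \ref{trap}. There are $b^h$ paths $y,x,v_1,\ldots,v_h$ in which $v_1\in U$ and each later step goes up. They are reduced, so they extend to $eb^h$ polygons $x,v_1,\ldots,v_n=y$ with $n=2h+2$. In each of these, $v_1,\ldots,v_{2h-1}$ have level at least $s$, so Lemma \ref{trap} applies.

A polygon with $v_{n-1}\in Z$ contains the path $v_{n-1},y,x,v_1,\ldots,v_{h-1}$ of length $h+1$. So there are at most $e(c-1)b^{h-1}$ of them. Each remaining polygon contains the path $v_{n-2},v_{n-1},y,x,v_1,\ldots,v_{h-2}$, so there are at most $eacb^{h-2}$ of those. This proves (\ref{baleq}), and Note \ref{dual} gives its companion.

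By symmetry assume $b\ge c$. Dividing (\ref{baleq}) by $b$ gives $b-c<a$. The last assertion is clear if $b=c$, so let $b>c$ and put $\alpha=\sqrt{b/c}$. Since $4(\alpha-1)\le\alpha^2$,
$$16(\sqrt b-\sqrt c)^2\le c\alpha^4=b^2/c\le k-c-b/c\le k-3.$$ \qed

\section{A local representation}

In this section the base vertex varies. We use it as the coordinate index for a family of vectors.

\begin{definition}\label{small}\rm
Adopt Notation \ref{A} and put $\rho=c/b$. Let $S$ be a nonempty vertex set that induces a connected subgraph. Call $S$ {\it small} if all distances in $\Gamma$ between its vertices are at most $h+1$. When $h=1$, also call $S$ small if it lies in a geodesic of length $3$ or in an isometric hexagon. For $o\in X$ put $\pi_o(y)=\partial(o,y)-s$, and let
$$\Omega_S=\{o\in X:\ \min_{y\in S}\pi_o(y)=0\}.$$
A complex function $F$ on $\mathbb Z^S$ is {\it homogeneous} if $F(\pi+1)=\rho F(\pi)$, where $\pi+1$ is obtained by adding $1$ to each entry.
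\end{definition}

\begin{lemma}\label{cons}
Let $P\subseteq S$ be small sets and let $F$ be homogeneous on $\mathbb Z^S$. Assume that $|S\setminus P|=1$, or that $F$ depends only on the entries indexed by $P$. Then
$$\sum_{o\in\Omega_S}F(\pi_o)=\sum_{o\in\Omega_P}F(\pi_o).$$
\end{lemma}
\pf We can pass from $P$ to $S$ through small sets, adding one vertex at a time. So assume $S=P\cup\{v\}$. The set $\Omega^-=\Omega_P\setminus\Omega_S$ consists of those $o$ with $\pi_o(v)=-1$ and $\pi_o\ge0$ on $P$. The set $\Omega^+=\Omega_S\setminus\Omega_P$ consists of those $o$ with $\pi_o(v)=0$ and $\pi_o\ge1$ on $P$. Match $o\in\Omega^-$ with $o'\in\Omega^+$ if they are adjacent and $\pi_{o'}=\pi_o+1$ on $S$.

Take $o\in\Omega^-$ as base vertex. At most one vertex of $S$ is at distance $h+2$ from $v$, and none is farther. So all edges in $P$ are tame, and $B(\cdot)$ is constant on $P$. Its value is contained in $B(v)$ by Lemma \ref{inv}(i). Hence $o$ has exactly $b$ matches.

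Take $o'\in\Omega^+$ as base vertex. If all levels in $S$ are at most $s+h+1$, then $C(\cdot)$ is constant on $S$. Otherwise $h=1$, some $y\in S$ has level $s+3$, and $S$ is covered by geodesics from $v$ to $y$. These geodesics rise at every step, so $C(v)\subseteq C(z)$ for all $z\in S$. In both cases $o'$ has exactly $c$ matches.

Summing $F(\pi_o)$ over the matched pairs gives $b\sum_{\Omega^-}F=c\rho^{-1}\sum_{\Omega^+}F$. The lemma follows since $c\rho^{-1}=b$. \qed

\begin{lemma}\label{radial}
Let $P$ be a geodesic from $y$ to $y'$ of length $i$, where $i\le h+1$, or $h=1$ and $i=3$. For $m\in\mathbb Z$ let $M(m)$ be the sum of $\rho^{\pi_o(y)}$ over those $o\in\Omega_P$ with $\pi_o(y')-\pi_o(y)=m$. Then $M(m)$ depends only on $i$ and $m$.
\end{lemma}
\pf For $\pi\in\mathbb Z^P$ let $N(\pi)$ count the vertices $o$ with $\pi_o=\pi$ on $P$. Suppose $\pi$ and $\pi+1$ take their values in $[0,h+1]$. Then $B(\cdot)$ is constant on $P$ for a base vertex counted by $N(\pi)$, and $C(\cdot)$ is constant for one counted by $N(\pi+1)$. So $bN(\pi)=cN(\pi+1)$. Thus $N(\pi)\rho^{\pi(y)}$ is unchanged by shifts of $\pi$ that stay within $[0,h+1]$.

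Only those $\pi$ occur that change by at most $1$ along each edge of $P$. Each of them has exactly one shift with minimum $0$, and exactly one shift with $\pi(y)+\pi(y')\in\{i-1,i\}$. Both shifts take their values in $[0,i]$. For $i\le h+1$ this gives
\begin{equation}\label{Meq}
M(m)=\rho^j\,p^i_{s+j,\,s+j+m},\qquad\hbox{where } 2j+m\in\{i-1,i\}.
\end{equation}

Now let $h=1$ and $i=3$. For even $m$ both shifts take values in $[0,2]$, and for $m=\pm3$ they coincide. So (\ref{Meq}) still holds in these cases. To find $M(1)$ and $M(-1)$, put $[m]=(\rho^m-1)/(\rho-1)$, read as $m$ when $\rho=1$. We claim that
$$\sum_mM(m)=k_s,\qquad\sum_m[m]M(m)=0.$$
The first equation is Lemma \ref{cons} for $\{y\}\subseteq P$. For the second, note that $\rho^{\pi(y)}[\pi(y')-\pi(y)]=[\pi(y')]-[\pi(y)]$. This is a sum of three homogeneous functions of the same form, one for each edge of $P$. By Lemma \ref{cons} each contributes $p^1_{s,s+1}-p^1_{s+1,s}=0$. Since $[1]\ne[-1]$, the two equations determine $M(\pm1)$. \qed

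\begin{theorem}\label{local}
Adopt Notation \ref{A}. Let $|\theta-a|\le2\sqrt{bc}$, and let $w_i$ be the cosine sequence of $\theta$. Let $S$ be a small set in which any two vertices are joined, inside $S$, by a geodesic or by an arc of a polygon. Then there are vectors $\hat y$ $(y\in S)$ with $\ip{\hat y}{\hat z}=w_{\partial(y,z)}$.
\end{theorem}
\pf Choose $\zeta\in\mathbb C$ with $|\zeta|^2=\rho$ and $\theta=a+b(\zeta+\bar\zeta)=c\bar\zeta^{-1}+a+b\bar\zeta$. For a small set $P$ and $y,z\in P$ put
$$K_P(y,z)=\sum_{o\in\Omega_P}\zeta^{\pi_o(y)}\bar\zeta^{\pi_o(z)}.$$
The matrix $K_S$ is positive semidefinite. By Lemma \ref{cons}, $K_P(y,z)$ does not change when $P$ is enlarged to another small set. By Lemma \ref{radial}, if $P$ is a geodesic of length $i$ from $y$ to $z$, then $K_P(y,z)$ is a number $\kappa_i$ that depends only on $i$. A polygon is small and contains a geodesic between any two of its vertices. Hence $K_S(y,z)=\kappa_{\partial(y,z)}$.

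It remains to show that $\kappa_i=k_sw_i$. Clearly $\kappa_0=k_s$. Let $P$ be a geodesic from $y$ to $z$ of length $i$, where $i\le h$, or $h=1$ and $i=2$. For each $v\in\Gamma(z)$ the set $P\cup\{v\}$ is small. It contains a geodesic from $y$ to $v$, or else it is an arc of a polygon. By Lemma \ref{cons},
$$\kappa_{\partial(y,v)}=\sum_{o\in\Omega_P}\zeta^{\pi_o(y)}\bar\zeta^{\pi_o(v)}.$$
For $o\in\Omega_P$ the vertex $z$ has $c$ lower, $a$ horizontal and $b$ upper neighbors. Summing over $v$ therefore gives $c_i\kappa_{i-1}+a_i\kappa_i+b_i\kappa_{i+1}=\theta\kappa_i$. This is (\ref{cos}). \qed

\section{The case $h\ge3$}

\begin{theorem}\label{h3}
Adopt Notation \ref{A}. Then $h\le2$.
\end{theorem}
\pf Suppose $h\ge3$. By Lemma \ref{bal} we can choose $\theta$ with $|\theta-a|\le2\sqrt{bc}$ and
\begin{equation}\label{eps}
0<\varepsilon=k-\theta\le(k-5/2)/16.
\end{equation}
Indeed, take $\theta=a+2\sqrt{bc}$ if $b\ne c$, and take $\theta$ slightly below $k$ if $b=c$. In this proof only, we redefine $w_{h+2}$ so that
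\begin{equation}\label{tree}
w_{i-1}+(\sigma-1)w_i+qw_{i+1}=\theta w_i
\end{equation}
holds for $i=h+1$ as well as for $1\le i\le h$. We put $d_i=\delta_i/\delta_0$ for $0\le i\le h+1$.

Let $r=\lfloor(h+1)/2\rfloor\ge2$. Fix a geodesic $x,x_1,\ldots,z$ of length $h+2-r$, and extend it by $r-1$ steps in all reduced ways. Let $Y$ be the set of the $q^{r-1}$ endpoints. For each $y\in Y$ choose a special neighbor $p_y$ of $y$ for $x$. Let $S$ consist of the $p_y$ and all vertices on the extended paths. Each pair $x,p_y$ is joined in $S$ by an arc of a polygon. Every other pair is joined in $S$ by a reduced path of length at most $h+1$, because $2r\le h+1$. So Theorem \ref{local} applies to $S$.

For $y\in Y$ let $L_y\subseteq S$ be the line containing the last edge of the path to $y$. Put
$$\xi_y=\hat p_y-\frac1q\Bigl(\theta\hat y-\sum_{v\in L_y\setminus\{y\}}\hat v\Bigr).$$
Let $v\in S\setminus\{y,p_y\}$ and $j=\partial(v,y)$. One point of $L_y$ is at distance $j-1$ from $v$, and the others are at distance $j$. So (\ref{tree}) gives $\ip{\xi_y}{\hat v}=w_{\partial(v,p_y)}-w_{j+1}$. This is zero unless $v=x$, in which case it is $\delta_{h+1}$. Also $\ip{\xi_y}{\hat y}=0$, as $\theta=kw_1$. It follows that the $\xi_y$ are mutually orthogonal, and
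$$\|\xi_y\|^2=\ip{\xi_y}{\hat p_y}=1-\frac{\theta w_1-\sigma w_2}{q}=\frac{(q-1)\delta_0+(q-\sigma)\delta_1}{q}<2\delta_0.$$
The last step uses $d_1=(\theta+1)/q<(q+\sigma+1)/q$. Apply the Cauchy--Schwarz inequality to $\sum_y\xi_y$ and $\hat x-\hat x_1$, which has square-norm $2\delta_0$. We obtain
\begin{equation}\label{star}
q^{r-1}d_{h+1}^2<4.
\end{equation}

We now estimate $d_{h+1}$ from below. By (\ref{tree}), the $d_i$ satisfy the recurrence with characteristic polynomial $f(\lambda)=(q\lambda-1)(\lambda-1)+\varepsilon\lambda$. We have $f(1)>0$. Moreover $f(0.92)\le0$. To see this, by (\ref{eps}) it suffices that
$$(q+\sigma-5/2)/16\le0.08\,(q-25/23).$$
This follows from $\sigma-1.1\le0.28\,\sigma^2\le0.28\,q$; see Lemma \ref{sigt}. So $f$ has a root $\lambda\in[0.92,1)$, and its other root $\mu$ is positive. Now $d_1=\lambda+\mu+\sigma/q>\lambda d_0$ and $d_{i+1}-\lambda d_i=\mu(d_i-\lambda d_{i-1})$. Hence $d_{h+1}\ge\lambda^hd_1$.

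By (\ref{eps}) and $k\ge q+1$ we have $qd_1=\theta+1\ge(15q+33.5)/16$. Thus $qd_1^2\ge4\cdot15\cdot33.5/256>7.85$. Since $h\le2r$ and $q\lambda^4>1$,
$$q^{r-1}d_{h+1}^2\ge(q\lambda^4)^{r-2}\lambda^8\,qd_1^2>0.513\cdot7.85>4.$$
This contradicts (\ref{star}). \qed

\section{Graphs of large valency}

\begin{notation}\label{B}\rm
We assume that we have an infinite sequence of graphs as in Notation \ref{A}, with $k\to\infty$ and with a common head $h\in\{1,2\}$. The symbols $O,o,\Omega$ refer to this sequence, and we pass to subsequences freely. Unless we say otherwise, $w_i$ and $\hat y$ belong to the eigenvalue $\theta_1$. Put $u=w_1=\theta_1/k$. For adjacent $y,p$ define the unit vector
$$\xi(y,p)=(\hat p-u\hat y)/\sqrt{1-u^2}.$$
\end{notation}

\noindent By Lemmas \ref{pent}, \ref{half} and \ref{bal} we have $1/2<u<1$. By Lemma \ref{sigt} we have $\sigma\le\sqrt k$.

Consider edges $yp$ and $y'p'$ with $\partial(y,y')=j$ and $\partial(p,y')=\partial(y,p')=j+1$. Suppose $w_i=u^i+o(1-u)$ for the distances $i$ that occur among these four vertices. Expanding the inner product, we find
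\begin{equation}\label{ipf}
\ip{\xi(y,p)}{\xi(y',p')}=o(1)+
\begin{cases}
u^j&\hbox{if }\partial(p,p')=j,\\
u^{j+1}/(1+u)&\hbox{if }\partial(p,p')=j+1,\\
0&\hbox{if }\partial(p,p')=j+2.
\end{cases}
\end{equation}

\begin{lemma}\label{asym}
Adopt Notation \ref{B} and fix $j\ge1$.
\begin{description}
\item[{\rm (i)}] If $\partial(x,y)=j$, the neighbors of $y$ within distance $j$ of $x$ lie on $O(1)$ lines through $y$. Thus $a_j+c_j=O(\sigma)$, and eventually $D>j$.
\item[{\rm (ii)}] $\delta_j=(1-u)(u^j+o(1))$ and $w_{j+1}=u^{j+1}+o(1-u)$.
\end{description}
In particular (\ref{ipf}) holds for every fixed $j\ge0$.
\end{lemma}
\pf We use induction on $j$. Part (ii) follows from (i), (\ref{diff}) and the induction hypothesis, since $\sigma=o(k)$. Part (i) is clear for $j=1$, so let $j\ge2$. Choose $x_1\in\Gamma(x)\cap\Gamma_{j-1}(y)$. By induction it suffices to consider those $p\in\Gamma(y)$ with $\partial(x_1,p)=j$ and $\partial(x,p)\le j$. For these, (\ref{ipf}) gives $\ip{\xi(x_1,x)}{\xi(y,p)}\ge2^{-j-1}-o(1)$. For $p,p'$ on different lines through $y$ it gives $\ip{\xi(y,p)}{\xi(y,p')}=o(1)$. By the Cauchy--Schwarz inequality, eventually at most $4^{j+1}$ lines contain such a $p$. \qed

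\begin{lemma}\label{bounded}
Adopt Notation \ref{B}. If $h=1$ then $e=O(1)$. If $c_3=1$ then $\sigma=O(1)$.
\end{lemma}
\pf Let $h=1$ and $\partial(x,y)=2$. Let $L$ be a line through $y$ containing a special neighbor of $y$ for $x$, and let $\psi=|L\cap\Gamma_2(x)|$. No point of $L$ is adjacent to $x$. For $p\ne y$ in $L\cap\Gamma_2(x)$, let $p^*$ be the common neighbor of $x$ and $p$. The $p^*$ are within distance $2$ of $y$. They are distinct and pairwise nonadjacent, because $c_2=1$. So $\psi=O(1)$ by Lemma \ref{asym}(i). There are $O(1)$ such lines $L$, so $e=O(1)$. If $c_3=1$, then $L$ misses $\Gamma_3(x)$, and $\sigma+1=\psi=O(1)$.

Let $h=2$. Take a geodesic $x,x_1,z$ and a line through $z$ that misses $x_1$. For each of its $\sigma$ points $y\ne z$, choose a special neighbor $p_y$ for $x$. The $p_y$ are at mutual distance $3$. By (\ref{ipf}), the vectors $\xi(y,p_y)$ have mutual inner products $o(1)$, and each has inner product at least $1/16-o(1)$ with $\xi(x_1,x)$. So $\sigma=O(1)$. \qed

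\section{The case $h=1$ and $c_3>1$}

\begin{theorem}\label{hex}
Adopt Notation \ref{B}. Then $c_3=1$ for all but finitely many graphs of the sequence.
\end{theorem}
\pf Otherwise we may assume $h=1$ and $c_3>1$ throughout. Let $y,x,v$ be a geodesic. By a {\it pair} for this geodesic we mean $(p,p')$ with
$$p\in\Gamma(v)\cap\Gamma_3(y),\qquad p'\in\Gamma(y)\setminus\{x\},\qquad\partial(p,p')=2.$$
Call the pair {\it good} if $\partial(p',v)=3$, and {\it bad} otherwise. Each $p$ is in $c_3-1$ pairs, and each $p'$ is in at most $c_3-1$ good pairs. In a bad pair, $p'$ is on the line $yx$ or is a special neighbor of $y$ for $v$. In the first case $p$ is a special neighbor of $v$ for $p'$. So there are at most $(\sigma-1)e+ea_2=O(\sigma)$ bad pairs, by Lemma \ref{bounded}.

\medskip\noindent
{\it Step 1: $|b-c|=O(\sigma)$.} Take $y,x,U$ from Lemma \ref{trap} and fix $v\in U$. At least $b-e$ upper neighbors $p$ of $v$ lie in $\Gamma_3(y)$. For a pair $(p,p')$ with such a $p$, let $m$ be the common neighbor of $p,p'$. It has level at least $s$. Lemma \ref{trap}, applied to $x,v,p,m,p',y$, gives $p'\in Z$. Hence $(b-e)(c_3-1)\le(c-1)(c_3-1)+O(\sigma)$. Now use Note \ref{dual}.

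\medskip\noindent
{\it Step 2: there is an isometric hexagon.} Over all geodesics $y,x,v$ there are at least $(1-o(1))|X|k^3$ pairs, and $O(|X|k^2\sigma)$ of them are bad. A good pair gives a hexagon $y,x,v,p,m,p'$, which is isometric unless $\partial(x,m)<3$. In that event $(y,m)$ is a bad pair for $p,v,x$, and it determines the hexagon. So this happens $O(|X|k^2\sigma)$ times, and an isometric hexagon exists.

\medskip\noindent
{\it Step 3: $u\to1$.} Apply Theorem \ref{local} to this hexagon, with any $\theta\in(0,k)$ such that $|\theta-a|\le2\sqrt{bc}$. In this step $w_i$ and $\delta_i$ belong to $\theta$. Then
$$0\le\|(\hat p-\hat v)-(\hat p'-\hat y)\|^2=4(\delta_0-\delta_2).$$
Put $d_1=(\theta+1)/q$, so $0<d_1\le2$. By (\ref{diff}),
$$d_1+k-\varepsilon(1+d_1)=b_2\delta_2/\delta_0\le b_2<k-\sigma.$$
Thus $\varepsilon>\sigma/3$. Letting $\theta$ approach $a+2\sqrt{bc}$ gives $(\sqrt b-\sqrt c)^2\ge\sigma/3$. So $\sigma(b+c)\le3(b-c)^2=O(\sigma^2)$ by Step 1. Therefore $a=k-O(\sigma)$, and $u\to1$ by Lemma \ref{half}.

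\medskip\noindent
{\it Step 4.} Take a polygon, a vertex $v$ on it, and the opposite edge $y_1y_2$. For $i=1,2$ consider the pairs for the geodesic from $y_i$ to $v$. All but $O(\sigma)$ neighbors $p$ of $v$ are in a good pair $(p,p_i)$ with $p_i$ off the line $y_1y_2$. Choose one $p$ that serves for both values of $i$. Put $\xi=\xi(v,p)$ and $\xi_i=\xi(y_i,p_i)$. Since $c_2=1$, we have $\partial(p_1,p_2)\ge2$. So (\ref{ipf}) gives $\ip{\xi}{\xi_i}=1-o(1)$ and $\ip{\xi_1}{\xi_2}\le1/2+o(1)$. These relations cannot hold for unit vectors. \qed

\section{The case $c_3=1$}

By Theorem \ref{hex} we may now assume $c_3=1$. By Lemmas \ref{asym} and \ref{bounded},
\begin{equation}\label{fin}
a_j+c_j=O(1)\qquad\hbox{for each fixed }j.
\end{equation}
We first bound the index at which the $c_i$ begin to grow. For $h=1$ we study strongly closed subgraphs of diameter $3$, an approach used by Chen, Hiraki and Koolen \cite{chk}.

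\begin{lemma}\label{c7}
Adopt Notation \ref{B}. Then $c_7>1$ for all but finitely many graphs of the sequence.
\end{lemma}
\pf For $h=2$ this is Theorem \ref{known}(iii). Let $h=1$; we derive a contradiction from $c_4=1$.

We have $a_1<a_2$. Also $a_2<a_3$. To see this, apply Lemma \ref{pent}(i) to an edge $xy$ with $x,y$ of levels $2,3$. Since $c_3=c_4=1$, the $a_2+1$ neighbors of $x$ of level at most $2$ belong to the bipartite graph and are joined only to horizontal neighbors of $y$.

By Theorem \ref{known}(iv), for $m=2,3$ any two vertices at distance $m$ lie in a strongly closed set $\Delta_m$ of diameter $m$. If $x,y\in\Delta_m$ are at distance $m$, each has valency $a_m+1$ in $\Delta_m$. Since $a_m>a_{m-1}$, every neighbor of $x$ in $\Delta_m$ is again at distance $m$ from some vertex of $\Delta_m$, namely $y$ or a neighbor of $y$. So $\Delta_m$ is distance-regular with valency $a_m+1$, and it has the same $c_i,a_i$ $(i\le m)$ as $\Gamma$.

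By (\ref{fin}) we may assume that these parameters are constant along the sequence and that $u\to u_0\in[1/2,1]$. Let $V_i$ be the polynomial that expresses the sum of the distance matrices of $\Delta_m$ of index at most $i$ in terms of its adjacency matrix. Let $\tau$ be an eigenvalue of $\Delta_m$ other than its valency, so that $V_m(\tau)=0$. Then $\sum_{i<m}\delta_iV_i(\tau)$ is an eigenvalue of the Gram matrix of the vectors $\hat y$ $(y\in\Delta_m)$. By Lemma \ref{asym}(ii),
\begin{equation}\label{gibbs}
\sum_{i<m}u_0^iV_i(\tau)\ge0.
\end{equation}

Take $m=2$. Then (\ref{gibbs}) gives $\tau\ge-3$. The graph $\Delta_2$ is strongly regular, and $\tau^2-(\sigma-2)\tau=a_2$. So it is a pentagon, or its smallest eigenvalue is $-2$ or $-3$. In the latter cases its valency is $2\sigma+1$ or $3\sigma+4$, and this must be a multiple of $\sigma$. The values $\sigma=2,4$ would give $91\cdot5/3$ and $209\cdot4/5$ lines in $\Delta_2$. Hence $\sigma=1$ and $\alpha=a_2\in\{1,2,6\}$.

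Take $m=3$, and put $\kappa=a_3+1>\alpha+1$. Then $V_2(\tau)=\tau^2+\tau+1-\kappa$ and
$$V_3(\tau)=\tau^3-(\alpha-1)\tau^2+\alpha-(\kappa-1)(2\tau-\alpha+1).$$
The roots of $V_3$ have sum $\alpha-1\ge0$. They cannot have equal multiplicities, because the adjacency matrix has trace $0$. So $V_3$ is reducible over $\mathbb Q$ and has an integer root $\tau$. For $\alpha=1$ this forces $\tau=\pm1$ and $\kappa\le2$, which is impossible. For $\alpha=2,6$ the number $2\tau-\alpha+1$ divides $15$, $77$ respectively. Running through the divisors leaves
$$\alpha=2,\ \ \kappa\in\{5,27,31\};\qquad\quad\alpha=6,\ \ \kappa\in\{19,691,787\}.$$
Since $V_3(-1)>0>V_3(\alpha)$, there is a root $\tau\in(-1,\alpha)$. For this root (\ref{gibbs}) gives $\kappa\le\tau^2+3\tau+7\le\alpha^2+3\alpha+7$. So $(\alpha,\kappa)$ is $(2,5)$ or $(6,19)$.

An intersection of strongly closed sets is strongly closed. Hence each path of length $2$ in $\Delta_3$ lies in a unique $\Delta_2$, and this is contained in $\Delta_3$. Counting those through a vertex shows that $\alpha(\alpha+1)$ divides $\kappa(\kappa-1)$. This fails in both remaining cases. \qed

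\begin{theorem}\label{noseq}
There is no sequence of graphs as in Notation \ref{B}.
\end{theorem}
\pf By Theorem \ref{hex} and Lemma \ref{c7}, we may assume that $c_n=1<c_{n+1}$ for a fixed $n$ with $3\le n\le6$. We use (\ref{fin}) throughout. Fix a vertex $z$. For $v$ in $\Gamma_2(z)$ or $\Gamma_n(z)$, let $v^-$ be the neighbor of $v$ that is closer to $z$, and put $\xi_v=\xi(v^-,v)$. Call $x\in\Gamma_n(z)$ and $p\in\Gamma_2(z)$ {\it linked} if
$$\partial(x,p^-)=\partial(x^-,p)=n+1,\qquad\partial(x,p)=n.$$
Then $\partial(x^-,p^-)=n$, and $\ip{\xi_x}{\xi_p}=u^n+o(1)$ by (\ref{ipf}). A given $x$ is linked to at most $c_{n+1}$ vertices $p$ with a given $p^-$. A given $p$ is linked to at most $c_{n+1}$ vertices $x$ with a given $x^-$.

\medskip\noindent
{\it Step 1: there are many links.} There are at least $k_nb_n=(1-o(1))k^{n+1}$ triples $(x,y,p)$ with
$$x\in\Gamma_n(z),\qquad y\in\Gamma(z)\cap\Gamma_{n+1}(x),\qquad p\in\Gamma(y)\cap\Gamma_n(x),\qquad p\ne z.$$
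Since $c_n=1$, the distance $\partial(x^-,p)$ is $n$ or $n+1$. It is $n$ for at most $a_n^2$ triples with given $x^-,y$, hence for $O(k^n)$ triples. In the other triples $y=p^-$ and $x,p$ are linked. Let $N_x$ be the set of vertices linked to $x$. Since $|N_x|=O(k)$, there are $\Omega(k^n)$ vertices $x$ with $|N_x|\ge k/2$.

\medskip\noindent
{\it Step 2: seven vertices with many common links.} We count in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{kst}. Call $p,p'\in\Gamma_2(z)$ {\it near} if $\partial(p,p')\le3$. Each $p$ is near at most $k_2-b_2b_3=O(k)$ vertices. If $p,p'$ are not near, then $\ip{\xi_p}{\xi_{p'}}=o(1)$. Call $p,p'$ {\it separated} if $\partial(p,p'^-)=\partial(p',p^-)=3$. In that case $\partial(p,p')\ge3$ because $c_3=1$, so
\begin{equation}\label{sep}
\ip{\xi_p}{\xi_{p'}}\le u^3/(1+u)+o(1).
\end{equation}

Let $|N_x|\ge k/2$. The vector $\sum_{p\in N_x}\xi_p$ has norm at least $(u^n-o(1))|N_x|$, so $N_x$ contains $\Omega(k^2)$ near pairs. By convexity it contains $\Omega(k^8)$ tuples $(p_0,\ldots,p_7)$ in which $p_1,\ldots,p_7$ are near $p_0$. Only $O(k)$ pairs in $N_x$ are not separated, since each $p$ is within distance $2$ of $O(1)$ neighbors of $z$. So in $\Omega(k^8)$ of these tuples $p_1,\ldots,p_7$ are pairwise separated.

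The whole of $\Gamma_2(z)$ contains $O(k^9)$ tuples with $p_1,\ldots,p_7$ near $p_0$. Therefore some pairwise separated $p_1,\ldots,p_7$ are linked to every vertex of a set $W\subseteq\Gamma_n(z)$ with $|W|=\Omega(k^{n-1})$.

\medskip\noindent
{\it Step 3.} For $x\in W$, the number of $v\in\Gamma_{n-1}(z)$ with $\partial(x,v)<2n-1$ is at most $k_{n-1}-b_nb_{n+1}\cdots b_{2n-2}=O(k^{n-2})$. Each such $v$ equals $x'^-$ for $O(1)$ vertices $x'\in W$. So all but $o(|W|^2)$ pairs $x,x'\in W$ satisfy $\partial(x,x'^-)=\partial(x',x^-)=2n-1$. For these pairs (\ref{ipf}) gives $\ip{\xi_x}{\xi_{x'}}\le u^{2n-2}+o(1)$.

Let $\eta$ be the average of the $\xi_x$ $(x\in W)$, and let $\eta'$ be the average of $\xi_{p_1},\ldots,\xi_{p_7}$. Using (\ref{sep}), up to terms $o(1)$ we have
$$u^{2n}=\ip{\eta}{\eta'}^2\le\|\eta\|^2\|\eta'\|^2\le u^{2n-2}\Bigl(\frac{u^3}{1+u}+\frac17\Bigr).$$
Thus $u^2/(1+u)\le1/7+o(1)$. But $u>1/2$ gives $u^2/(1+u)>1/6$. \qed

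\section{The conjecture of Bannai and Ito}

We collect our results in the following theorem.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ with the following property. Let $\Gamma$ be a distance-regular graph with valency $k\ge3$ and head $h$. Then $\ell(c,a,b)\le h+1$ for all $c,a,b$, provided that at least one of the following holds:
\begin{description}
\item[{\rm (i)}] $c_{h+1}>1$;
\item[{\rm (ii)}] $h\ge3$;
\item[{\rm (iii)}] $k\ge k_0$.
\end{description}
Consequently only finitely many distance-regular graphs of valency at least three can violate (\ref{conj}), and any that does has numerical girth $5$ or $7$.
\end{theorem}
\pf By Theorems \ref{even} and \ref{h3}, a graph that violates (\ref{conj}) has $c_{h+1}=1$ and $h\le2$. By Theorem \ref{noseq}, the valencies of such graphs are bounded. By Theorem \ref{known}(v), they are finite in number. \qed

\end{document}
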